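\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title[An inverse problem for harmonic maps]{An inverse boundary problem for harmonic maps: recovery of the target on the convex hull}
\author{Claude}
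\date{Autonomous unpublished manuscript}
\keywords{Inverse problems, harmonic maps, Calder\'on problem, boundary rigidity, convex hull.}
\subjclass[2020]{35R30, 58E20, 53C24}

\begin{document}

\begin{abstract}
We consider the Calder\'on problem for harmonic maps $(M,g)\to(N,h)$ with both metrics unknown. The target is compact and simply connected, and the boundary values are confined to a connected open subset $U$ of $N$ or of its strictly convex boundary. We prove that the least Dirichlet energies determine the target on the whole geodesic convex hull of $U$. Neither analyticity nor a curvature condition is required.

In nonpositive curvature, the closed convex hull is exactly the part of the target that is determined. Together with uniqueness in the linear Calder\'on problem, this answers two questions of Mu\~noz-Thon for simply connected targets. It also follows that, in every dimension, a nontrapping manifold with strictly convex boundary is determined by the least energies of maps with boundary values in its boundary.
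\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

This paper concerns the recovery of a Riemannian manifold from the energies of harmonic maps into it. A harmonic map describes an elastic membrane at rest in a curved space, with its edge held in place. Suppose that the edge can be positioned only in a prescribed part of the space, and that we record the stored energy for each position. The membrane extends into the remaining part, and one would like to know how much of the geometry there is determined by the recorded numbers.

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $m\ge2$ with nonempty boundary. All manifolds and metrics are smooth. For a target $(N,h)$, the model is the Dirichlet problem
\begin{equation}\label{eq: main}
\begin{cases}
\operatorname{tr}_g\nabla du=0&\text{in }M,\\
u=\varphi&\text{on }\p M,
\end{cases}
\end{equation}
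and the measured quantity is the least energy
\[
E_{g,h}(\varphi):=\inf\Big\{\int_M|du|_{g,h}^2\,dV_g:\ u\in W^{1,2}(M;N),\ u|_{\p M}=\varphi\Big\}.
\]
This number is defined whether or not minimizers are unique or smooth. We compare two pairs $(g_1,h_1)$ and $(g_2,h_2)$ in the following setting.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[(i)]
\item For $j=1,2$, the target $(N_j,h_j)$ is compact, connected and simply connected, of dimension $n\ge2$. Its boundary is either empty, or connected and strictly convex.
\item A nonempty connected manifold $U$ is identified, by diffeomorphisms, either with open subsets of the interiors of $N_1$ and $N_2$, or with open subsets of $\p N_1$ and $\p N_2$.
\end{enumerate}
\end{assumption}

The metrics $h_j$ are not assumed to agree on $U$. Fix a point $o\in U$ and a nonempty open set $\Gamma\subset\p M$. The boundary values at our disposal are
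\[
\mathcal B:=\{\varphi\in C^\infty(\p M;U):\ \varphi=o\text{ outside a compact subset of }\Gamma\}.
\]
\begin{enumerate}[\textbf{(IP)}]
\item To what extent does the function $E_{g,h}$ on $\mathcal B$ determine $g$ and $h$?
\end{enumerate}
Mu\~noz-Thon \cite[Question 2]{MT24} asked whether the energies of harmonic maps determine the two metrics, as a higher dimensional form of the boundary rigidity problem. His Question 1 is the corresponding problem for the Dirichlet-to-Neumann (DN) map. The answer involves the following set.

\begin{definition}[Convex hull]
A subset of $N_j$ is \emph{convex} if it contains every minimizing geodesic between any two of its points. We write $\conv_jU$ for the smallest convex subset of $N_j$ containing $U$, and $d_j$ for the distance in $N_j$.
\end{definition}

The energy is invariant under the scaling
\begin{equation}\label{eq: scaling}
(g,h)\mapsto(c^2g,\,c^{2-m}h),\qquad c>0,
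\end{equation}
which leaves $h$ unchanged when $m=2$. Our main theorem recovers both metrics up to this scaling.

\begin{theorem}\label{thm: main}
Let Assumption~\ref{ass} hold, let $g_1,g_2$ be metrics on $M$, and suppose that
\begin{equation}\label{eq: same energy}
E_{g_1,h_1}(\varphi)=E_{g_2,h_2}(\varphi)\quad\text{for all }\varphi\in\mathcal B.
\end{equation}
Then, after a scaling \eqref{eq: scaling} of $(g_2,h_2)$, the following hold.
\begin{enumerate}[{\rm(i)}]
\item There is a bijection $\Phi:\conv_1U\to\conv_2U$ with $\Phi|_U=\mathrm{Id}$ and
\[
d_2(\Phi(x),\Phi(y))=d_1(x,y)\quad\text{for all }x,y\in\conv_1U.
\]
\item There is a diffeomorphism $F$ of $M$ with $F|_\Gamma=\mathrm{Id}$ such that $F^*g_2$ equals $g_1$ if $m\ge3$, and is conformal to $g_1$ if $m=2$.
\end{enumerate}
Conversely, if both targets have nonpositive sectional curvature, then {\rm(i)} and {\rm(ii)} imply \eqref{eq: same energy}.
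\end{theorem}

By the Myers--Steenrod theorem, $\Phi$ is a smooth isometry on the interior of the hull. No scaling is needed if $g_1$ and $g_2$ induce the same metric on $\Gamma$. Part (i) is the new content, and its proof uses no uniqueness theorem for a linear inverse problem. Part (ii) is reduced to the linear Calder\'on problem, whose solution we quote.

The hull is often the entire target.

\begin{corollary}[Energy rigidity]\label{cor: rigidity}
Under the hypotheses of Theorem~\ref{thm: main}, the map $\Phi$ is an isometry of $N_1$ onto $N_2$ in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $U=\p N_1=\p N_2$, and $N_1$ contains no closed geodesic;
\item $N_1$ is closed and $U$ is $\eps_0$-dense in $N_1$, where $\eps_0>0$ depends only on $(N_1,h_1)$.
\end{enumerate}
\end{corollary}

\begin{example}
A nontrapping manifold with strictly convex boundary is contractible \cite{Tho78}, and hence has connected boundary. So (a) applies to it, in any dimension and regardless of conjugate points. In particular, (a) applies to all simple manifolds. In (b), one may take for $U$ a thin neighborhood of a sufficiently long and dense embedded arc. Thus $U$ can be a topological ball of arbitrarily small volume.
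\end{example}

\begin{example}
Simple connectivity cannot be omitted. Let $M$ be a disc, and let $U\subset\mathbb S^2$ be a thin neighborhood of a great circle arc of length $3\pi/4$. Then $U$ also embeds in $\mathbb{RP}^2$. Maps of the disc lift, so the two targets give the same energies. However, the ends of the arc are at distance $3\pi/4$ in one target and $\pi/4$ in the other.
\end{example}

If the target has nonpositive curvature, then \eqref{eq: main} has a unique smooth solution $u_\varphi$, and one has the DN map $\Lambda_{g,h}\varphi:=\p_\nu u_\varphi|_{\p M}$. Here $\nu$ is the outward unit normal for $g$. This map sees $h$ only through its Levi-Civita connection, so we normalize $h$ at one point, as in \cite{MT24}.

\begin{corollary}[Determination from the DN map]\label{cor: DN}
Let Assumption~\ref{ass} hold, with nonpositively curved targets and with $U$ diffeomorphic to an open $n$-ball. Suppose that $h_1(o)=h_2(o)$ and that $\Lambda_{g_1,h_1}=\Lambda_{g_2,h_2}$ on $C^\infty(\p M;U)$. Then {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm: main} hold with $\Gamma=\p M$ and without scaling.
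\end{corollary}

\medskip
\noindent\textbf{Ideas of the proof.}
We first concentrate the boundary values near a hypersurface of $\p M$. In the limit the metric $g$ disappears, apart from a constant, and we obtain the least energies of maps from a flat strip.

Next we simulate boundary values outside $U$. If the boundary value alternates rapidly between two points $p$ and $q$, then just outside a thin boundary layer every minimizer is close to the midpoint of $p$ and $q$. This follows from a Liouville theorem in the half-plane, which holds whenever the minimizing geodesic from $p$ to $q$ can be prolonged. The construction can be repeated on finer scales. It always uses curves in $U$, so the same curves can be applied to both targets. In this way we obtain a set of corresponding pairs $(x_1,x_2)\in N_1\times N_2$.

Finally, we simulate one point on each side of a long strip and differentiate the energy with respect to the width. The large and unknown energies of the boundary layers do not contribute to this derivative, and its leading term gives the squared distance between the two points. Hence the correspondence preserves distances.

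\medskip
\noindent\textbf{Earlier literature.}
The closest work is \cite{MT24}, where the target is a nonpositively curved domain and the boundary values lie in a ball centered at a point $q$. There the DN map is shown to determine $g$ in the cases of the linear problem then known, and the Taylor series of $h$ at $q$ once $h(q)$ is given. This determines an analytic $h$. The energy result of \cite{MT24} takes $h$ on the ball as known and recovers $g$. The method is higher order linearization \cite{KLU18,FO20,LLLS21}, which we use only to deduce Corollary~\ref{cor: DN}. The linear problem was solved for surfaces by Lassas and Uhlmann \cite{LU01}. For smooth metrics in higher dimensions it was solved in the recent preprint \cite{OAI26}, and extended in \cite{CFKU26}.

When the probes are geodesics, the corresponding question is Michel's conjecture \cite{Mic81}. It holds for surfaces \cite{PU05}, and in higher dimensions under a convex foliation condition \cite{SUV21}; see \cite{Ste26} for lens rigidity of nontrapping surfaces. Recovery from areas of minimal surfaces was initiated in \cite{ABN20}, and recent results in dimension three include \cite{ALLS26,CLLT26}. Our data are more extensive than boundary distances, and Corollary~\ref{cor: rigidity} does not imply Michel's conjecture. We also do not claim that the hull is the largest determined region when positive curvature is present.

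The construction of points in the hull is analogous to Poletsky's description of polynomial hulls by analytic discs \cite{Pol93}, and to the boundary layer tails of homogenization theory \cite{GM12}. Our estimates use the singular projection and the universal energy bounds of Hardt, Kinderlehrer and Lin \cite{HL87,HKL88}, Widman's hole filling \cite{Wid71}, and Lemaire's argument for harmonic maps with constant boundary values \cite{Lem78}.

\medskip
\noindent\textbf{Organization of the article.}
Section~\ref{sec: prel} contains uniform estimates for minimizing maps in the plane. In Section~\ref{sec: strip} we extract the energy of a strip from the data. The Liouville theorem is proved in Section~\ref{sec: Liouville}, and the correspondence between the targets is constructed in Section~\ref{sec: reachable}. Section~\ref{sec: inverse} completes the proofs of the results stated above.

\section{Preliminaries}\label{sec: prel}

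\subsection{Reduction to closed targets}

\begin{lemma}\label{lem: double}
Let $(N,h)$ satisfy Assumption~\ref{ass}{\rm(i)}, with $\p N\ne\emptyset$. Then $N$ is a smooth domain in a closed simply connected Riemannian manifold $\widehat N$ with the following property. Distances and minimizing geodesics between points of $N$, and least energies of boundary values in $N$, are the same in $\widehat N$ as in $N$.
\end{lemma}

\begin{proof}
Form $\widehat N$ by joining $N$ to a second copy of itself with the cylinder $\p N\times[0,1]$. Since $\p N$ is connected, $\widehat N$ is simply connected. Collapsing the cylinder and folding the second copy onto the first gives a Lipschitz retraction $\pi:\widehat N\to N$.

Extend $h$ to a metric which has the form $dr^2+h_r$ on $\p N\times[0,\delta]$. For small $\delta$, strict convexity gives $h_r>h_0$ for $0<r\le\delta$. Multiply this metric by a smooth function $\ge1$ which equals $1$ on $N$ and is a large constant outside $N\cup\{r<\delta/2\}$. Then $\pi$ is $1$-Lipschitz and strictly shortens every nonconstant arc outside $N$. Composition with $\pi$ proves all the assertions.
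\end{proof}

Until the end of Section~\ref{sec: reachable} we therefore take the targets to be closed. The set $U$ is then an open set or a hypersurface.

\subsection{Minimizing maps in the plane}

Let $N$ be closed, connected and simply connected, and embed it isometrically in $\R^K$. Let $d$ be its Riemannian distance and $\Pi$ the nearest point projection onto $N$. In this section, constants depend only on $N$. We write $z=s+it=(s,t)$ and
\[
\HH:=\{t>0\},\qquad Q(a,r):=(a-r,a+r)\times(0,r).
\]
The \emph{base} of $Q(a,r)$ is $(a-r,a+r)\times\{0\}$.

For an open set $\Omega\subset\R^2$, a map $u\in W^{1,2}_{\rm loc}(\Omega;N)$ is called \emph{minimizing} if its energy cannot be lowered by a $W^{1,2}$ modification on a compact subset of $\Omega$. This notion is conformally invariant. By Morrey's theorem \cite{Mor48}, such a map is smooth and harmonic, and so $|\Delta u|\le C|du|^2$.

It follows that a sequence $u_k$ of minimizing maps with locally bounded gradients has a subsequence converging in $C^1_{\rm loc}$. The limit $u$ is minimizing. Indeed, a competitor $w$ for $u$ gives competitors $\Pi(w+u_k-u)$ for $u_k$, whose energies converge to that of $w$.

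Simple connectivity enters through the following form of the Hardt--Lin projection \cite[Section 6]{HL87}.

\begin{lemma}\label{lem: gluing}
Let $u,u_0\in C^\infty(\Omega;N)$ and $\psi\in C_c^\infty(\Omega;[0,1])$. Put $\xi:=u-u_0$ and $Z:=\{0<\psi<1\}$. There is a locally Lipschitz map $w:\Omega\to N$, equal to $u$ where $\psi=0$ and to $u_0$ where $\psi=1$, such that $|w-u_0|\le C|\xi|$ and
\[
\int_Z|d(w-u_0)|^2\le C\int_Z\big(|d\xi|^2+|\xi|^2|du_0|^2+|\xi|^2|d\psi|^2\big).
\]
\end{lemma}

\begin{proof}
Choose $\rho>0$ so that $\Pi$ is smooth on the closed $4\rho$-neighborhood of $N$. Divide a large cube in $\R^K$ into a grid of cubes of diameter less than $\rho$, and set $P:=\Pi$ on those which meet the $3\rho$-neighborhood of $N$. As $N$ is connected and simply connected, $P$ has a Lipschitz $N$-valued extension over the $2$-skeleton. Extend it successively over the remaining faces of dimension $\ge3$, homogeneously of degree zero about their centers. The local Lipschitz constant of $P$ is then at most $C/\dist(\cdot,\mathcal Y)$, where $\mathcal Y$ is a finite union of affine subspaces of codimension three. This bound is square integrable.

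Put $\zeta:=(1-\psi)\xi$ and $y:=u_0+\zeta$. Let $\kappa:\R^K\to[0,1]$ be smooth, equal to $0$ within distance $\rho$ of $N$ and to $1$ beyond distance $2\rho$. For $b\in\R^K$ with $|b|<\rho$, set
\[
w:=P(y+\kappa(y)b).
\]
For almost every $b$, the smooth map $y+b$ misses $\mathcal Y$, and then $w$ is locally Lipschitz.

Let $Z':=\{\dist(y,N)>\rho\}\subset Z$. Outside $Z'$ we have $w=\Pi(y)$. Since $u_0=\Pi(u_0)$, this gives $|w-u_0|\le C|\zeta|$ and $|d(w-u_0)|\le C(|d\zeta|+|\zeta||du_0|)$ there. On $Z'$, averaging over $b$ gives a choice for which $\int_{Z'}|dw|^2\le C\int_{Z'}|dy|^2$. Moreover $|\zeta|>\rho$ on $Z'$, so that $|w-u_0|\le C|\zeta|$ and $|dy|+|du_0|\le C(|d\zeta|+|\zeta||du_0|)$ there. The lemma follows.
\end{proof}

If $u$ is minimizing, comparison with $w$ yields
\begin{equation}\label{eq: comparison}
\int_{\{\psi=1\}}|du|^2\le\int_{\{\psi=1\}}|du_0|^2+C\int_Z\big(|du|^2+|du_0|^2+|\xi|^2|d\psi|^2\big).
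\end{equation}

We shall use hole filling in the following form. Let $e(r)=O(r^2)$ be nonnegative and nondecreasing. Suppose that for each $\lambda\in(1,2]$ and all large $r$,
\begin{equation}\label{eq: hole}
e(r)\le C\big(e(\lambda r)-e(r)\big)+C_\lambda,
\end{equation}
with $C$ independent of $\lambda$. Then $e$ is bounded. Indeed, $e(r)\le\theta e(\lambda r)+C_\lambda$ with $\theta=C/(C+1)$, and we iterate after choosing $\lambda$ with $\theta\lambda^2<1$.

\subsection{Uniform estimates}

Our boundary values will have unbounded energy. It is therefore essential that the next three lemmas assume no energy bound.

\begin{lemma}[Interior estimate]\label{lem: interior}
If $u$ is minimizing in $\Omega$, then $|du(z)|\le C/\dist(z,\p\Omega)$.
\end{lemma}

\begin{proof}
Otherwise there are maps $u_k$, minimizing near the closed unit disc, with $|du_k(0)|\to\infty$. Rescale at a maximum point of $(1-|z|)|du_k(z)|$. In the limit we obtain a minimizing map $u$ on $\R^2$ with bounded gradient and $|du(0)|=1$.

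Let $e(r)$ be its energy in the disc $B_r$. For constant $u_0$, and a cutoff between $B_r$ and $B_{\lambda r}$, \eqref{eq: comparison} gives \eqref{eq: hole}. Hence $e$ is bounded. Now take $\lambda=2$, and let $u_0$ be a point of $N$ nearest to the mean $\bar u$ of $u$ over $B_{2r}\setminus B_r$. Then $|\xi|\le2|u-\bar u|$. By \eqref{eq: comparison} and Poincar\'e's inequality, $e(r)\le C(e(2r)-e(r))\to0$ as $r\to\infty$. So $u$ is constant, a contradiction.
\end{proof}

\begin{lemma}[Boundary estimate]\label{lem: boundary}
There is $\eta_0>0$ with the following property. Let $u$ be minimizing in $Q(a,r)$, let $x\in N$ and $0\le\eta\le\eta_0$, and suppose that $\limsup d(u,x)\le\eta$ at every point of the base. Then
\begin{equation}\label{eq: boundary}
d(u(s,t),x)\le\eta+Ct/r\quad\text{for }|s-a|\le r/2,\ 0<t<r.
\end{equation}
If $\eta=0$, then also $|du|\le C/r$ in $Q(a,r/4)$.
\end{lemma}

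\begin{proof}
We may take $a=0$ and $r=1$. Fix $\rho>0$ such that $d(\cdot,x)$ is convex on the ball of radius $\rho$ about $x$, for every $x\in N$. We start with two observations, both of which may be rescaled.

First, if $d(u,x)<\rho$ throughout $Q(0,1)$, then $d(u,x)$ is subharmonic. Comparison with the harmonic function $\eta+\rho(s^2+2t-t^2)$ gives
\begin{equation}\label{eq: barrier}
d(u(0,t),x)\le\eta+2\rho t.
\end{equation}
Second, for $z=(s,t)\in Q(0,1/4)$, Lemma~\ref{lem: interior} gives $|\Delta u|\le Ct^{-1}|du|$ in the disc $B(z,t/2)$. The interior gradient estimate for this linear inequality yields
\begin{equation}\label{eq: linear gradient}
|du(z)|\le Ct^{-1}\sup_{B(z,t/2)}|u-x|.
\end{equation}
Thus the last assertion follows from \eqref{eq: boundary}. By \eqref{eq: barrier}, it remains to find $\eta_0,\delta>0$ such that $d(u,x)<\rho$ whenever $|s|\le5/8$ and $t<\delta$.

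Suppose that this fails for $u_k,x_k$ with $\eta_k,\delta_k\to0$. For large $k$ the set
\[
\{|s|\le3/4,\ 0<t\le1/2,\ d(u_k,x_k)\ge\rho\}
\]
is compact. Let $(s_k,t_k)$ maximize $(3/4-|s|)/t$ on it. The maximum $R_k$ tends to infinity, and $t_k\to0$. The maps $u_k(s_k+t_kz)$ stay at distance less than $\rho$ from $x_k$ for $|s|\le R_k/2$ and $0<t<1/2$. By Lemma~\ref{lem: interior} and \eqref{eq: barrier}, a subsequence converges to a minimizing map $u$ on $\HH$ with
\[
d(u,x)\le Ct,\qquad d(u(0,1),x)\ge\rho
\]
for some $x\in N$. By \eqref{eq: linear gradient} and Lemma~\ref{lem: interior}, $|du|\le C/(1+t)$. So $\Delta u$ is bounded, and $u$ is $C^1$ and locally $W^{2,2}$ up to the real axis.

The Hopf differential $|u_s|^2-|u_t|^2-2i\langle u_s,u_t\rangle$ is holomorphic and bounded. It is real on the axis, where $u_s=0$, and it tends to zero as $t\to\infty$. By reflection and Liouville's theorem it vanishes. Hence $du=0$ on the axis. The extension of $u$ by the constant $x$ thus belongs to $W^{2,2}_{\rm loc}(\R^2)$ and satisfies $|\Delta u|\le C|du|$. Unique continuation \cite{Aro57} gives $u\equiv x$, a contradiction.
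\end{proof}

\begin{remark}\label{rem: trace}
The hypothesis holds with $\eta=0$ if $u\in W^{1,2}(Q(a,r);N)$ is minimizing and has constant trace $x$ on the base. Indeed, as $z=(s,t)$ approaches a point of the base,
\[
t^{-2}\int_{B(z,t/2)}|u-x|^2\le C\int_{Q(s,2t)}|du|^2\to0.
\]
Since $|du|\le C/t$ on this disc, $u(z)\to x$.
\end{remark}

\begin{lemma}[Long strips]\label{lem: strip}
Let $a<b$, and let $u$ be minimizing in $(a-2,b+2)\times(0,1)$. Suppose that $u$ tends to $p$ on the lower side and to $q$ on the upper side. With $\ell:=d(p,q)$ and $\mathcal R:=(a,b)\times(0,1)$, we have
\[
\int_{\mathcal R}\big(|u_s|^2+(|u_t|-\ell)^2\big)\le\int_{\mathcal R}|du|^2-\ell^2(b-a)\le C.
\]
\end{lemma}

\begin{proof}
The first inequality follows from $\int_0^1|u_t|\,dt\ge\ell$. For the second, the two preceding lemmas give $|du|\le C$ for $a-1\le s\le b+1$. Let $u_0(s,t):=\gamma(t)$, where $\gamma:[0,1]\to N$ is a minimizing geodesic from $p$ to $q$. Then $|\xi|\le C\min(t,1-t)$ in that range.

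Apply \eqref{eq: comparison} with a cutoff which equals $1$ on $[a,b]\times[2\eps,1-2\eps]$ and is supported in $(a-1,b+1)\times(\eps,1-\eps)$. We can arrange that $|\xi||d\psi|\le C$. The area of $Z$ is at most $2+4\eps(b-a)$, and we let $\eps\to0$.
\end{proof}

\section{The energy of a strip}\label{sec: strip}

Let $\alpha,\beta:\R\to U$ be smooth curves which equal $o$ outside a compact set. For $T>0$, let $D_h(\alpha,\beta;T)$ be the least energy of a map $\R\times(0,T)\to N$ with traces $\alpha$ on the lower side and $\beta$ on the upper side. It is finite because $N$ is simply connected, and it is attained by the direct method.

Fix $S\subset\Gamma$ as follows. If $m\ge3$, it is the boundary of a small coordinate ball in $\Gamma$, and $|S|_g$ is its $(m-2)$-dimensional volume. If $m=2$, it is a point, and $|S|_g:=1$.

\begin{proposition}\label{prop: reduction}
Given $\alpha,\beta,T$, there are $\varphi_\eps\in\mathcal B$, independent of the metrics, such that
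\[
\lim_{\eps\to0}E_{g,h}(\varphi_\eps)=|S|_g\,D_h(\alpha,\beta;T).
\]
\end{proposition}

\begin{proof}
The map $z\mapsto e^{\pi z/T}$ sends the strip onto $\HH$. It turns $(\alpha,\beta)$ into a smooth curve $\sigma:\R\to U$ which equals $o$ near $0$ and near infinity. Thus $D:=D_h(\alpha,\beta;T)$ is the least energy on $\HH$ with trace $\sigma$. We need two facts about it.

First, $D$ is approached by maps equal to $o$ outside a bounded set. To see this, let $u$ be a minimizer on the strip. Then $u-o\in W^{1,2}$ by Poincar\'e's inequality. By Lemmas~\ref{lem: interior} and~\ref{lem: boundary} and Remark~\ref{rem: trace}, $u$ is uniformly Lipschitz for large $|s|$. So $u\to o$ uniformly as $|s|\to\infty$, and we may use $\Pi(o+\psi(s)(u-o))$ with wide cutoffs $\psi$.

Second, let $D^{(r)}$ be the least energy on the half-disc $B_r\cap\HH$, with trace $\sigma$ on the diameter and no condition on the arc. Then $D^{(r)}\le D$. As $r\to\infty$, a weak local limit of minimizers is a competitor for $D$. Hence $D^{(r)}\to D$ by lower semicontinuity.

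Let $\varrho$ be a fixed defining function of $S$ in a neighborhood of $S$ in $\p M$. Put $\varphi_\eps:=\sigma(\varrho/\eps)$ near $S$, and $\varphi_\eps:=o$ elsewhere. Parametrize a neighborhood of $S$ in $M$ by $(y,s,t)\in S\times(B_\delta\cap\overline\HH)$, with $t=0$ and $s=\varrho$ on $\p M$. We choose $\p_s$ and $\p_t$ to be orthogonal to $S$ and to each other along $S$, with a common length $\mu(y)$. Then $g$ agrees with $g|_S+\mu(y)^2(ds^2+dt^2)$ up to a relative error $O(\delta)$. The energy density of this model metric is
\[
\big(|u_s|^2+|u_t|^2+\mu^2|d_yu|^2\big)\,dV_S\,ds\,dt.
\]
Slicing in $y$ gives $E_{g,h}(\varphi_\eps)\ge(1-C\delta)|S|_gD^{(\delta/\eps)}$. In the other direction, let $w$ be a competitor on $\HH$ equal to $o$ outside a bounded set. For small $\eps$, the map $w(s/\eps,t/\eps)$, extended by $o$, gives $E_{g,h}(\varphi_\eps)\le(1+C\delta)|S|_g\int_\HH|dw|^2$. Let $\eps\to0$ and then $\delta\to0$, and use the two facts.
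\end{proof}

Suppose that \eqref{eq: same energy} holds. We choose the scaling \eqref{eq: scaling} so that $|S|_{g_1}=|S|_{g_2}$. Then
\begin{equation}\label{eq: same strip}
D_{h_1}(\alpha,\beta;T)=D_{h_2}(\alpha,\beta;T)\quad\text{for all }\alpha,\beta,T.
\end{equation}

\section{Alternating boundary values}\label{sec: Liouville}

We call a nonconstant geodesic $\gamma:[0,1]\to N$ \emph{extendable} if its prolongation to $[-\eps,1+\eps]$ is minimizing for some $\eps>0$. Let $\chi$ be the $2$-periodic function equal to $0$ on $(-1,0)$ and to $1$ on $(0,1)$. Its bounded harmonic extension to $\HH$ is
\[
v(s,t)=\frac12+\frac1\pi\arctan\frac{\sin\pi s}{\sinh\pi t},\qquad\text{with}\quad|dv|=\frac1{|\sin\pi z|}.
\]
In particular, $v\to1/2$ uniformly as $t\to\infty$.

\begin{proposition}[Liouville theorem]\label{prop: Liouville}
Let $\gamma$ be extendable. Suppose that $u:\HH\to N$ is minimizing and tends to $\gamma(\chi(s))$ at every point $s\in\R\setminus\Z$. Then $u=\gamma\circ v$.
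\end{proposition}

\begin{proof}
Let $\ell$ be the length of $\gamma$, and put $u_0:=\gamma\circ v$ and $\xi:=u-u_0$. Constants may now depend on $\gamma$.

\smallskip
\emph{Step 1. A calibration.} The function $f:=d(\gamma(-\eps),\cdot)-\eps\ell$ is $1$-Lipschitz on $N$. Since $\gamma([0,1])$ avoids the cut locus of $\gamma(-\eps)$, the function $f$ is smooth near $\gamma([0,1])$, with $|\nabla f|=1$ there. Also $f(\gamma(\theta))=\ell\theta$ and $du_0=\ell\,\nabla f(u_0)\otimes dv$. For a locally Lipschitz map $w:\HH\to N$, define
\[
X(w):=|dw|^2-2\ell\langle d(f\circ w),dv\rangle+\ell^2|dv|^2.
\]
This lies between $(|dw|-\ell|dv|)^2$ and $(|dw|+\ell|dv|)^2$. We claim that, almost everywhere,
\begin{equation}\label{eq: pointwise}
\big|\sqrt{X(w)}-|d(w-u_0)|\big|\le C|dv|\,|w-u_0|.
\end{equation}
Where $|w-u_0|$ is less than a small fixed constant, this follows from the identity $X(w)=|dw-\ell\,\nabla f(w)\otimes dv|^2$. Elsewhere it holds because both terms on the left differ from $|dw|$ by at most $\ell|dv|$.

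Since $v$ is harmonic, a compactly supported modification changes $\int X$ and the energy by the same amount. Write
\[
X:=X(u)\ge0,\qquad Y:=|d\xi|^2+|dv|^2|\xi|^2.
\]
Compare $u$ with the map of Lemma~\ref{lem: gluing}. By \eqref{eq: pointwise} and $X(u_0)=0$, we obtain
\begin{equation}\label{eq: Caccioppoli}
\int_{\{\psi=1\}}X\le C\int_{\{0<\psi<1\}}\big(Y+|\xi|^2|d\psi|^2\big)
\end{equation}
for every $\psi\in C_c^\infty(\HH;[0,1])$.

\smallskip
\emph{Step 2. A bound on each column.} For $k\in\Z$, let $G_k:=(k-\frac12,k+\frac12)\times(0,\infty)$. We show that
\begin{equation}\label{eq: column}
\int_{G_k}X\le C.
\end{equation}
Lemmas~\ref{lem: interior} and~\ref{lem: boundary} give $|du|\le C/\dist(z,\Z)$, and $dv$ satisfies the same bound. This controls the part of $G_k$ where $|z-k|\ge1/2$.

Consider the half-annulus $\Omega_r:=\{r<|z-k|<1/2\}\cap\HH$. In the coordinate $\pi^{-1}\log(z-k)$ it is a rectangle of height one, with the boundary values $\gamma(0)$ and $\gamma(1)$ on its horizontal sides. We use Lemma~\ref{lem: strip} for $|z-k|<e^{-2\pi}$ and the gradient bound on the rest. This gives
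\[
\int_{\Omega_r}|du|^2\le\frac{\ell^2}\pi\log\frac1r+C\le\ell^2\int_{\Omega_r}|dv|^2+C'.
\]
Now write
\[
X=|du|^2-\ell^2|dv|^2-2\ell\langle d(f\circ u-\ell v),dv\rangle.
\]
The function $f\circ u-\ell v$ is bounded and vanishes on $\R\setminus\Z$. The integral of the last term over $\Omega_r$ therefore reduces to integrals over two semicircles, which are bounded independently of $r$. Letting $r\to0$ proves \eqref{eq: column}.

\smallskip
\emph{Step 3. A Poincar\'e inequality.} For $T\ge1$ and $G:=G_k\cap\{t<T\}$, we show that
\begin{equation}\label{eq: Poincare}
\int_GY\le C\int_GX,
\end{equation}
with $C$ independent of $k$ and $T$. To simplify notation take $k=0$. By \eqref{eq: pointwise}, $|d\xi|\le\sqrt X+C|dv||\xi|$, so it is enough to estimate $\int_G|dv|^2|\xi|^2$. Suppose that a path $\sigma$ starts on $\R\setminus\Z$, where $\xi=0$, and that $\int_\sigma|dv|\le C$. Then Gronwall's inequality gives
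\begin{equation}\label{eq: Gronwall}
\sup_\sigma|\xi|\le C\int_\sigma\sqrt X.
\end{equation}
We apply this to almost every path in two families.

For $0<r<1/2$, let $\sigma_r:=\p Q(0,r)\cap\HH$. Its length is $4r$, and $|dv|\le C/r$ on it. Hence $\int_{\sigma_r}|dv|^2|\xi|^2\le C\int_{\sigma_r}X$. Integration in $r$ settles the part of $G$ with $t<1/2$.

To reach $(s,t)\in G$ with $t\ge1/2$, go vertically from $(r,0)$ to $(r,t)$, where $1/4<r<1/2$, and then horizontally. Squaring \eqref{eq: Gronwall} and averaging in $r$, we get
\[
|\xi(s,t)|^2\le Ct\int_GX+C\int_{-1/2}^{1/2}X(s',t)\,ds'.
\]
Multiply by $|dv|^2\le Ce^{-2\pi t}$ and integrate. This proves \eqref{eq: Poincare}.

\smallskip
\emph{Step 4. Hole filling.} Set $e(r):=\int_{Q(0,r)}Y$. By \eqref{eq: column} and \eqref{eq: Poincare},
\begin{equation}\label{eq: growth}
e(r)\le C\int_{Q(0,r+1)}X\le C'r\quad\text{for }r\ge1.
\end{equation}
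Thus $\xi\in W^{1,2}(Q(0,r))$, with zero trace on the base. It follows that the integral of $Y+\delta^{-2}|\xi|^2$ over $(-r,r)\times(0,\delta)$ tends to zero with $\delta$. After inserting a cutoff in $t$, we see that \eqref{eq: Caccioppoli} holds for all $\psi\in C_c^\infty(\overline\HH;[0,1])$.

Fix $\lambda\in(1,2]$ and let $r$ be large. Choose $\psi$ equal to $1$ on $Q(0,r+1)$ and to $0$ on $\HH\setminus Q(0,\lambda r)$, with $|d\psi|\le C_\lambda/r$. Then \eqref{eq: Caccioppoli} and \eqref{eq: growth} give
\[
e(r)\le C\big(e(\lambda r)-e(r)\big)+\frac{C_\lambda}{r^2}\int_{Q(0,\lambda r)\setminus Q(0,r)}|\xi|^2.
\]
As $\xi$ is bounded, this implies \eqref{eq: hole}, and so $e$ is bounded. Now take $\lambda=2$. Since $\xi$ has zero trace on the axis, Poincar\'e's inequality bounds the last term by $C(e(2r)-e(r))$. Therefore $e(r)\le C(e(2r)-e(r))\to0$ as $r\to\infty$. Hence $Y=0$ and $\xi=0$.
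\end{proof}

\section{Reachable pairs}\label{sec: reachable}

We return to the two targets. A curve in $U$ is regarded as a curve in both of them.

\subsection{Simulated boundary values}

\begin{definition}\label{def: reachable}
A pair $x=(x_1,x_2)\in N_1\times N_2$ is \emph{reachable} if for each $\eta>0$ there are a smooth curve $\alpha:\R\to U$ and numbers $0<H<R$ with the following property. For $j=1,2$ and all $a\in\R$, every minimizing map $u\in W^{1,2}(Q(a,R);N_j)$ with trace $\alpha$ on the base satisfies
\[
d_j(u(a,H),x_j)\le\eta.
\]
After a dilation we may assume that $R\le\eta$. We then call $\alpha$ an \emph{$\eta$-probe} for $x$. The set of reachable pairs is denoted by $\mathcal A$.
\end{definition}

Translates of an $\eta$-probe are $\eta$-probes, and $\mathcal A$ is closed. It contains $(x,x)$ for every $x\in U$: take $\alpha\equiv x$ and $H/R$ small, and use Lemma~\ref{lem: boundary} and Remark~\ref{rem: trace}.

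\begin{lemma}\label{lem: limit}
Let $\alpha_k$ be $\eta_k$-probes for $(x_1,x_2)$, where $\eta_k\to0$. Suppose that $u_k\in W^{1,2}(Q(a,r);N_j)$ are minimizing, have traces $\alpha_k$ on the base, and converge locally uniformly to $u$. Then $u$ tends to $x_j$ at every point of the base.
\end{lemma}

\begin{proof}
Let $[a'-r',a'+r']\subset(a-r,a+r)$, and let $H_k<\eta_k$ be the height associated with $\alpha_k$. For large $k$ we have $d_j(u_k(s,H_k),x_j)\le\eta_k$ for $|s-a'|\le r'$. Apply Lemma~\ref{lem: boundary} to $u_k(s,t+H_k)$ on $Q(a',r')$ and let $k\to\infty$. This gives $d_j(u(s,t),x_j)\le Ct/r'$ for $|s-a'|\le r'/2$.
\end{proof}

\begin{proposition}\label{prop: segments}
Let $(p_1,p_2),(q_1,q_2)\in\mathcal A$, and let $\gamma_j:[0,1]\to N_j$ be an extendable geodesic from $p_j$ to $q_j$, for $j=1,2$. Then $(\gamma_1(\theta),\gamma_2(\theta))\in\mathcal A$ for all $\theta\in[0,1]$.
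\end{proposition}

\begin{proof}
Subarcs of extendable geodesics are extendable, and $\mathcal A$ is closed. So it suffices to treat $\theta=1/2$.

For $k\ge3$, take $1/k$-probes $\alpha_k$ for $(p_1,p_2)$ and $\beta_k$ for $(q_1,q_2)$. Since $U$ is connected, there is a smooth curve $\sigma_k:\R\to U$ which, outside the $1/k$-neighborhood of $\Z$, equals $\alpha_k$ where $\chi=0$ and $\beta_k$ where $\chi=1$. Given $\eta>0$, fix $H$ so large that
\begin{equation}\label{eq: choice H}
d_j\big(\gamma_j(v(s,H)),\gamma_j(1/2)\big)\le\eta/2\quad\text{for all }s\in\R,\ j=1,2.
\end{equation}
We claim that $\sigma_k$, $H$ and $R=k$ have the property in Definition~\ref{def: reachable} once $k$ is large.

If not, then for some $j$ and infinitely many $k$ there are minimizing maps $u_k$ on $Q(a_k,k)$, with trace $\sigma_k$, such that $d_j(u_k(a_k,H),\gamma_j(1/2))>\eta$. Translating by even integers, which only replaces the probes by other probes, we may assume that $a_k\in[0,2]$. By Lemma~\ref{lem: interior}, a subsequence converges in $C^1_{\rm loc}$ to a minimizing map $u$ on $\HH$. By Lemma~\ref{lem: limit}, $u$ has the boundary values $\gamma_j\circ\chi$ on $\R\setminus\Z$. Proposition~\ref{prop: Liouville} gives $u=\gamma_j\circ v$, which contradicts \eqref{eq: choice H}.
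\end{proof}

\subsection{Recovery of distances}

So far this section has made no use of the measurements.

\begin{proposition}\label{prop: distance}
Suppose that \eqref{eq: same strip} holds. Then $d_1(p_1,q_1)=d_2(p_2,q_2)$ for all $(p_1,p_2),(q_1,q_2)\in\mathcal A$.
\end{proposition}

\begin{proof}
Write $\ell_j:=d_j(p_j,q_j)$ and fix $L\ge10$. Choose smooth curves $\alpha_k,\beta_k$ in $U$ which agree on $[-L,L]$ with $1/k$-probes for the two pairs, and which equal $o$ for $|s|\ge L+1$. Constants below are independent of $k$ and $L$.

Let $D_k(T)$ be the common value of $D_{h_j}(\alpha_k,\beta_k;T)$. Stretching the strip vertically shows that $D_k(T')\le\max(T/T',T'/T)D_k(T)$. So $D_k$ is locally Lipschitz, and we can fix $T\in[1,2]$ at which every $D_k$ is differentiable. Let $u_{j,k}$ be a minimizer into $N_j$ for this width, and put
\[
I_{j,k}:=\int_{\R\times(T/3,2T/3)}\big(|\p_tu_{j,k}|^2-|\p_su_{j,k}|^2\big).
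\]
Stretch only the middle third of the strip, by the factor $1+3\tau/T$. This gives
\[
D_k(T+\tau)\le D_k(T)-\frac{3\tau}{T}I_{j,k}+o(\tau)\quad\text{as }\tau\to0.
\]
Both signs of $\tau$ are allowed. Hence $D_k'(T)=-3I_{j,k}/T$, and
\begin{equation}\label{eq: same stress}
I_{1,k}=I_{2,k}.
\end{equation}

The region $|s|\ge L+5$ contributes at most $C$ to $|I_{j,k}|$, by Remark~\ref{rem: trace} and Lemma~\ref{lem: strip} with $p=q=o$. The same is true of the region $L-5\le|s|\le L+5$, by Lemma~\ref{lem: interior}.

Pass to a subsequence along which $u_{j,k}\to u_j$ in $C^1_{\rm loc}$ for $j=1,2$. By Lemma~\ref{lem: limit}, the minimizing map $u_j$ has the boundary values $p_j$ and $q_j$ for $|s|<L$. After a dilation, Lemma~\ref{lem: strip} gives
\[
\int_{\{|s|<L-5\}}\big(|\p_su_j|^2+(|\p_tu_j|-\ell_j/T)^2\big)\le C.
\]
By the Cauchy--Schwarz inequality, along this subsequence,
\[
\limsup_{k\to\infty}\Big|I_{j,k}-\frac{2L\ell_j^2}{3T}\Big|\le C\sqrt L.
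\]
Together with \eqref{eq: same stress}, this yields $|\ell_1^2-\ell_2^2|\le C/\sqrt L$. Let $L\to\infty$.
\end{proof}

\section{The inverse problem}\label{sec: inverse}

\subsection{The target and the domain}

We need an elementary fact about geodesics, and the solution of the linear problem.

\begin{lemma}\label{lem: open}
Let $V$ be an open subset of a closed Riemannian manifold. If a set $A$ contains all minimizing geodesics with endpoints in $V$, then so does $\inte A$. In particular, the convex hull of an open set is open.
\end{lemma}

\begin{proof}
Constant geodesics give $V\subset\inte A$. Let $x$ be an interior point of a minimizing geodesic with endpoints in $V$. Choose interior points $p,q\in V$ of this geodesic on either side of $x$, and write $q=\exp_pw$ and $x=\exp_p(\theta w)$ along it. The vector $w$ lies in the open star-shaped domain bounded by the tangential cut locus of $p$, on which $\exp_p$ is a diffeomorphism. Let $W$ be a neighborhood of $w$ in this domain with $\exp_pW\subset V$. Then $\exp_p(\theta W)$ is a neighborhood of $x$ contained in $A$. For the last statement, take $A$ to be the hull and $V=\inte A$.
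\end{proof}

\begin{proposition}[The linear Calder\'on problem]\label{prop: linear}
Suppose that, for every $f\in C_c^\infty(\Gamma)$, the harmonic extensions of $f$ to $(M,g_1)$ and $(M,g_2)$ have the same Dirichlet integral. Then conclusion {\rm(ii)} of Theorem~\ref{thm: main} holds.
\end{proposition}

For $m\ge3$ this is \cite[Theorem 1.1 and Corollary 1.2]{OAI26}; see also \cite[Corollary 1.2]{CFKU26}. For $m=2$, a conformal change makes the boundary metrics equal, and the statement is \cite[Theorem 1.1(i)]{LU01}; see also \cite[Section 5]{LLS20}.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Choose the scaling so that \eqref{eq: same strip} holds. If $N_j$ has boundary, we work in the closed manifold $\widehat N_j$ of Lemma~\ref{lem: double}, and interiors are taken there. This does not change $\conv_jU$.

\smallskip
\emph{The target.} By Proposition~\ref{prop: distance}, $\mathcal A$ is the graph of a distance preserving bijection $\Phi:A_1\to A_2$ between its two projections. These contain $U$, and $\Phi|_U=\mathrm{Id}$.

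We claim that $\inte A_1$ is convex. Let $\gamma$ be a minimizing geodesic between distinct points $p,q\in\inte A_1$. Choose interior points $p',q'$ of $\gamma$ so close to $p,q$ that the two end arcs lie in $A_1$. The middle arc is extendable. Since $\Phi$ preserves distances, minimizing geodesics joining $\Phi(p),\Phi(p'),\Phi(q'),\Phi(q)$ in this order form a single minimizing geodesic. So its middle arc is extendable as well. Proposition~\ref{prop: segments} now gives $\gamma\subset A_1$, and the claim follows from Lemma~\ref{lem: open}. If $U$ is open in $N_1$, we conclude that $\conv_1U\subset A_1$.

Suppose instead that $U\subset\p N_1$. Let $x\in N_1$ be at a small distance $r>0$ from $\p N_1$. Take a geodesic through $x$ tangent to the level set of $\dist(\cdot,\p N_1)$. By strict convexity, it reaches $\p N_1$ in both directions within length $C\sqrt r$. If $x$ is close enough to a given point of $U$, the two endpoints lie in $U$, and their distance is less than the injectivity radii of both $\widehat N_j$. They are then joined by extendable geodesics in both targets, and $x\in A_1$ by Proposition~\ref{prop: segments}. Hence $\inte A_1$ contains $V\cap\inte N_1$ for some neighborhood $V$ of $U$.

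By strict convexity, a minimizing geodesic of $N_1$ can meet $\p N_1$ only at its endpoints. Together with the claim, this shows that $U\cup(\inte A_1\cap\inte N_1)$ is convex. So again $\conv_1U\subset A_1$.

By symmetry, $\conv_2U\subset A_2$. The hull is obtained from $U$ by repeatedly adding minimizing geodesics, and $\Phi$ and $\Phi^{-1}$ send minimizing geodesics in their domains to minimizing geodesics. Therefore $\Phi(\conv_1U)=\conv_2U$, which proves (i).

\smallskip
\emph{The domain.} Take a smooth curve $\sigma$ in $U$ with $\sigma(0)=o$ and $|\sigma'(0)|_{h_1}=1$. By (i), also $|\sigma'(0)|_{h_2}=1$. Let $f\in C_c^\infty(\Gamma)$, and let $v_j$ be its $g_j$-harmonic extension. Then
\[
\lim_{\eps\to0}\eps^{-2}E_{g_j,h_j}(\sigma(\eps f))=\int_M|dv_j|_{g_j}^2\,dV_{g_j}.
\]
The upper bound comes from the competitor $\sigma(\eps v_j)$. For the lower bound, let $u$ be any competitor, viewed as a map into $\R^K$. The scalar function $\langle u-o,\sigma'(0)\rangle$ has no more energy than $u$, and its trace is $\eps f+O(\eps^2)$ in $C^1(\p M)$. Now (ii) follows from Proposition~\ref{prop: linear}.

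\smallskip
\emph{The converse.} In nonpositive curvature, $N_1$ and $N_2$ are CAT(0) spaces. The nearest point projection $P_1$ onto the closure of $\conv_1U$ is $1$-Lipschitz \cite[Proposition II.2.4]{BH99}, and $\Phi$ extends to this closure. Let $u$ be a competitor for $E_{g_1,h_1}(\varphi)$. Then $\Phi\circ P_1\circ u\circ F^{-1}$ has no larger energy for $(g_2,h_2)$. Its trace is $\varphi$, because $F$ fixes $\Gamma$ and $\varphi=o$ elsewhere. Thus $E_{g_2,h_2}\le E_{g_1,h_1}$ on $\mathcal B$, and symmetry gives equality.
\end{proof}

\subsection{Energy rigidity}

\begin{proof}[Proof of Corollary~\ref{cor: rigidity}]
It suffices to show that $\mathcal C:=\conv_1U$ equals $N_1$. Indeed, $\Phi(\inte N_1)$ is then open in $\inte N_2$ by invariance of domain, and closed there by compactness. So $\Phi$ is onto. In case (a) it is the identity in boundary normal coordinates, and hence smooth up to the boundary. Below, $\rho$ is a small constant depending on $N_1$.

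(a) We use Birkhoff's curve shortening, as in the Lyusternik--Fet theorem and in \cite{Tho78}. Consider the compact space of closed geodesic $k$-gons in $N_1$ with side lengths $l_i\le\rho$. Let $B$ replace the vertices by the midpoints of the sides. The new side lengths are at most $(l_i+l_{i+1})/2$. So $B$ strictly decreases $\sum l_i^2$, unless the polygon is a point or a closed geodesic. There are no closed geodesics. By compactness and Dini's theorem, the lengths therefore tend to zero uniformly under iteration of $B$. Sliding the vertices along the sides joins the identity to $B$, and preserves the polygons lying in $\mathcal C$.

For $i\ge1$, view a continuous map $\mathbb S^i\to\mathcal C$ as a family of loops, parametrized by an $(i-1)$-disc and constant over its boundary. Deform the loops to inscribed polygons, and iterate $B$ until they are all short. Then contract each one along geodesics to its first vertex. These homotopies stay in $\mathcal C$ by convexity, and the final map factors through the disc. Thus the path connected set $\mathcal C$ is weakly contractible, and $H_{n-1}(\mathcal C;\Z_2)=0$.

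In particular, the cycle $\p N_1$ bounds in $\mathcal C$. It does not bound in $N_1\setminus\{x\}$ for any interior point $x$. Hence $\mathcal C=N_1$.

(b) The closure $\overline{\mathcal C}$ contains all geodesics of length less than $\rho$ between its points. Suppose that $x\notin\overline{\mathcal C}$. Let $p\in\overline{\mathcal C}$ be nearest to $x$, and let $e$ be the initial unit vector of a minimizing geodesic from $p$ to $x$. By the first variation formula, $\langle w,e\rangle\le0$ whenever $|w|<\rho$ and $\exp_pw\in\overline{\mathcal C}$. For small $\rho$, the point $\exp_p(\rho e/2)$ is therefore at distance at least $\rho/4$ from $\overline{\mathcal C}$. This is impossible if $\eps_0<\rho/4$.

So $\mathcal C$ is dense, and it is open by Lemma~\ref{lem: open}. Given $x\in N_1$, we can thus find a small $w$ with both points $\exp_x(\pm w)$ in $\mathcal C$. Then $x\in\mathcal C$ by convexity.
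\end{proof}

\subsection{The Dirichlet-to-Neumann map}

\begin{proof}[Proof of Corollary~\ref{cor: DN}]
For a compact nonpositively curved target with convex boundary, \eqref{eq: main} has a unique smooth solution in each relative homotopy class, and it depends smoothly on $\varphi$; see \cite{Ham75} and \cite[Section 2]{MT24}. Our targets are contractible, so there is only one class. The solution minimizes the energy, which is convex along geodesic homotopies.

The first linearization at a constant map is the scalar Laplace equation in each component. Hence $g_1$ and $g_2$ have the same scalar DN map $\Lambda$. Its principal symbol shows that they induce the same metric on $\p M$.

We use the second linearization to identify the connections on $U$. Let $x\in U$, and let $\gamma$ be an $h_1$-geodesic with $\gamma(0)=x$. In $h_2$-normal coordinates at $x$, write $\gamma(\tau)=\tau e+\tau^2b+O(\tau^3)$. Take the boundary value $\gamma(\eps f)$, with $f\in C^\infty(\p M)$ nonconstant. For the first pair of metrics, the solution is $\gamma(\eps v_1)$, where $v_1$ is the $g_1$-harmonic extension of $f$. For the second pair, the nonlinear term of the equation is $O(\eps^3)$, since the Christoffel symbols vanish at $x$. The two normal derivatives are therefore
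\[
\eps(\Lambda f)e+2\eps^2(f\Lambda f)b+O(\eps^3)\quad\text{and}\quad\eps(\Lambda f)e+\eps^2\Lambda(f^2)b+O(\eps^3).
\]
Since
\[
\int_{\p M}\big(2f\Lambda f-\Lambda(f^2)\big)\,dS=2\int_M|dv_1|_{g_1}^2\,dV_{g_1}>0,
\]
we get $b=0$. As $x$ and $e$ are arbitrary, the two Levi-Civita connections agree on $U$. Parallel transport from $o$ gives $h_1=h_2$ on $U$.

Since $U$ is a ball, any $\varphi\in\mathcal B$ is joined to the constant $o$ by a smooth family $\varphi_\tau$ with values in $U$. The first variation formula reads
\[
\frac d{d\tau}E_{g_j,h_j}(\varphi_\tau)=2\int_{\p M}h_j\big(\Lambda_{g_j,h_j}\varphi_\tau,\p_\tau\varphi_\tau\big)\,dS.
\]
The right hand side is independent of $j$, so \eqref{eq: same energy} holds. Also $|S|_{g_1}=|S|_{g_2}$, and Theorem~\ref{thm: main} applies without scaling.
\end{proof}

\end{document}
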